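\documentclass[12pt,a4paper]{amsproc}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,left=29mm,right=29mm,top=29mm,bottom=31mm]{geometry}

\title[Howe--Moore in arbitrary thickness]
{The Howe--Moore property for\\ buildings of arbitrary thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
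\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
Let $G$ act properly and Weyl-transitively on a thick locally finite building $X$ with infinite Weyl group. We prove that $G$ has the Howe--Moore property if and only if $X$ is of minimal non-spherical type and $G$ has no proper open subgroup of finite index. Neither property~(T) nor a bound on the thickness is needed. This follows from a mixing criterion, valid in all types, that strengthens a theorem of Caprace and Thom. We also show that a unitary representation in which no non-zero vector has a non-compact open stabilizer is mixing along every geodesic ray of $X$. Such a representation need not be mixing, and in large thickness we determine exactly for which types it must be.
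\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A unitary representation of a locally compact group is \textbf{mixing} if its matrix coefficients vanish at infinity. The group has the \textbf{Howe--Moore property} if every unitary representation without non-zero invariant vectors is mixing. The classical examples are simple algebraic groups over local fields \cite{HM} and simple groups acting strongly transitively on trees \cite{LM,BM}; see also \cite{Cio}. Caprace and Thom \cite{CT} recently added Weyl-transitive groups on buildings of compact hyperbolic type. Their proof uses Kazhdan's property~(T), and therefore requires a lower bound on the thickness. They ask whether that bound can be removed \cite[\S7]{CT}. Caprace, Lou\'e and Thom \cite[Corollary~G]{CLT} have since shown that property~(T) does fail in small thickness, so that a different argument is needed. We give such an argument, and then examine how far the conclusion extends to buildings of other types.

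We first fix the setting, following \cite{AB} for buildings. Throughout, $X$ is a thick locally finite building of type $(W,S)$, with $S$ finite. The group $G$ is totally disconnected and locally compact, and acts on $X$ by type-preserving automorphisms with compact open chamber stabilizers. The action is \textbf{Weyl-transitive}: two ordered pairs of chambers at the same Weyl distance lie in the same orbit. The main examples are the closed Weyl-transitive subgroups of $\Aut(X)$. Let $B$ be the stabilizer of a chamber $c_0$, so that $G=\bigsqcup_{w\in W}BwB$. For $J\subset S$, the \textbf{parabolic subgroup} $P_J=\bigsqcup_{w\in W_J}BwB$ is open, and its action on the $J$-residue of $c_0$ satisfies the same hypotheses. The set $J$ is \textbf{spherical} if $W_J$ is finite, and \textbf{minimal non-spherical} if it is minimal among the sets that are not spherical. An \textbf{enlargement} of a minimal non-spherical set $J$ is a set $J\cup\{u\}$, where $u\in S\setminus J$ fails to commute with some element of $J$. Unitary representations are strongly continuous, and $\pi$ is \textbf{amenable} in the sense of Bekka \cite{Bek} if $\one\prec\pi\otimes\ol\pi$.

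\medskip

Our main result is the following.

\begin{thmintro}\label{thm:A}
Every unitary representation $\pi$ of $G$ satisfies at least one of the following assertions.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\pi$ is mixing.
\item $\pi|_{P_J}$ has a non-zero finite-dimensional subrepresentation for some minimal non-spherical $J\subset S$.
\item $\pi|_{P_K}$ is amenable for some enlargement $K$ of a minimal non-spherical set.
\end{enumerate}
\end{thmintro}

Theorem~A of \cite{CT} states that either $\pi$ is mixing or $\pi|_{P_J}$ is amenable for some minimal non-spherical $J$. Each of (ii) and (iii) implies the latter condition, so Theorem~\ref{thm:A} contains that result. The gain is that (ii) excludes (i), and that (iii) is void when $S$ is itself minimal non-spherical.

As in \cite{CT}, the proof studies the normalized Hecke operators $T_w$ on the $B$-fixed vectors of $\pi\otimes\ol\pi$. Without a spectral gap, their norms need not tend to zero. We prove strong convergence instead. The operator $T_w$ is a product of the operators $T_s$, which behave much like orthogonal projections, and in minimal non-spherical type every letter recurs in a reduced word with bounded gaps. Sakai \cite{Sak} proved that products of projections with this recurrence property converge strongly. We need a version that is uniform over all words. We obtain one, with a polynomial rate independent of the representation, from a recursion of DeVore and Temlyakov \cite{DT} for greedy algorithms. Borodin and Kopeck\'a \cite{BK} had already applied methods from greedy approximation to cyclic products of projections.

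\begin{corintro}\label{cor:B}
If $(W,S)$ is minimal non-spherical, then every unitary representation of $G$ is a direct sum of a mixing representation and of representations with finite image. For any infinite $W$, the group $G$ has the Howe--Moore property if and only if $(W,S)$ is minimal non-spherical and $G$ has no proper open subgroup of finite index.
\end{corintro}

This removes all assumptions on the thickness from \cite[Corollary~C]{CT}. In the next statement, a \textbf{complete Kac--Moody group} is the closure of the image of a minimal simply connected split Kac--Moody group in the automorphism group of its positive building.

\begin{corintro}\label{cor:C}
A complete Kac--Moody group of compact hyperbolic type over any finite field has the Howe--Moore property.
\end{corintro}

\begin{corintro}\label{cor:D}
If $(W,S)$ is minimal non-spherical, then $G$ has either property~\textup{(T)} or the Haagerup property. Moreover, every continuous isometric action of $G$ on a Hilbert space is bounded or metrically proper.
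\end{corintro}

The first assertion answers another question of \cite[\S7]{CT} for Weyl-transitive groups. In compact hyperbolic type it was proved in \cite[Corollaries~G and~H]{CLT}, even for chamber-transitive groups, provided the geometric Hecke module carries a non-degenerate form.

\medskip

In any type there is an evident obstruction to mixing, namely a non-zero vector whose stabilizer is open and non-compact. One would like it to be the only obstruction. This is true along each geodesic ray.

\begin{thmintro}\label{thm:E}
For a unitary representation $\pi$ of $G$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item No non-zero vector has a non-compact open stabilizer.
\item Assertion \textup{(ii)} of Theorem~\ref{thm:A} fails.
\item $\pi|_{P_J}$ is mixing for every minimal non-spherical $J\subset S$.
\item $\pi(g_n)\to0$ weakly whenever $(g_nc_0)_{n\geq0}$ is an infinite minimal gallery.
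\end{enumerate}
\end{thmintro}

The proof includes a statement on open subgroups, Proposition~\ref{prop:open}, which extends \cite[Corollary~G]{CT} to all types and thicknesses. More precise results are known for Kac--Moody groups \cite{CM} and right-angled buildings \cite{DS}.

The convergence in (d) need not be uniform over all rays. In other words, assertion (iii) cannot be deleted from Theorem~\ref{thm:A}. We write $m_{s,t}$ for the order of $st$.

\begin{thmintro}\label{thm:F}
Suppose that $m_{s,t}=\infty$ for some pair $\{s,t\}\subset S$ that is not an irreducible component of $S$. Then $G$ has a unitary representation that satisfies the conditions of Theorem~\ref{thm:E} and is not mixing.
\end{thmintro}

The construction is inspired by the divergent products of projections of Paszkiewicz, Kopeck\'a and M\"uller \cite{KM,KP}. Combined with Theorem~\ref{thm:A}, it gives a complete answer in large thickness.

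\begin{corintro}\label{cor:G}
Assume that $P_J$ has property~\textup{(T)} for every minimal non-spherical $J$ with $\abs J\geq3$ that is not an irreducible component of $S$. This holds, for instance, if $W$ is crystallographic and all panels have at least $11$ chambers. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Every unitary representation of $G$ satisfying the conditions of Theorem~\ref{thm:E} is mixing.
\item Every pair $\{s,t\}\subset S$ with $m_{s,t}=\infty$ is an irreducible component of $S$.
\end{enumerate}
\end{corintro}

Section~\ref{sec:Hecke} contains the estimate on products of Hecke operators, and Section~\ref{sec:decay} the proof of Theorem~\ref{thm:A}. Section~\ref{sec:open} treats open subgroups and proves Corollaries~\ref{cor:B}--\ref{cor:D} and Theorem~\ref{thm:E}. Theorem~\ref{thm:F} and Corollary~\ref{cor:G} are proved in Section~\ref{sec:example}. The last section lists what remains open.

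\section{Hecke operators and products of contractions}\label{sec:Hecke}

\subsection{The operators $T_w$ and $Q_s$}

Let $\sigma$ be a unitary representation of $G$ on $\cK$, and put $V=\cK^B$. For $w\in W$, let $T_w\colon V\to V$ be the average of $\sigma(g)$ over $g\in BwB$. It is a contraction, $T_w^*=T_{w^{-1}}$, and
\[
\ip{\sigma(g)x}{y}=\ip{T_wx}{y}\qquad(x,y\in V,\ g\in BwB).
\]
If $w=s_1\cdots s_n$ is reduced, then $T_w=T_{s_1}\cdots T_{s_n}$; see \cite[\S19.1]{Dav}. The number $q_w$ of left $B$-cosets in $BwB$ equals $q_{s_1}\cdots q_{s_n}$, and $q_s\geq2$ by thickness. An element $g\in BwB$ tends to infinity in $G$ exactly when $\ell(w)\to\infty$.

The orthogonal projection of $V$ onto the vectors fixed by $P_s=B\sqcup BsB$ is $(1+q_sT_s)/(1+q_s)$. Let $Q_s$ be the complementary projection. Then
\begin{equation}\label{eq:Ts}
1-T_s=(1+q_s^{-1})Q_s,\qquad
\norm x^2-\norm{T_sx}^2=(1-q_s^{-2})\norm{Q_sx}^2 .
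\end{equation}
For non-empty $J\subset S$ we use the seminorm
\[
\abs x_J=\max_{s\in J}\norm{Q_sx}.
\]
The compact open set $\Sigma_J=\bigcup_{s\in J}P_s$ generates $P_J$, and
\begin{equation}\label{eq:move}
\norm{\sigma(g)x-x}\leq2\abs x_J\qquad(g\in\Sigma_J,\ x\in V).
\end{equation}
In particular, $\abs x_J=0$ if and only if $x$ is fixed by $P_J$.

The \textbf{support} of $w$ is the set of letters in a reduced expression of $w$. Fix an integer $L\geq1$ exceeding the length of every element with spherical support. If $J$ is minimal non-spherical, then every element of $W_J$ of length at least $L$ has support exactly $J$.

\subsection{The loss of norm along a word}

\begin{lemma}\label{lem:block}
Let $b\in W$ have length $n\geq1$ and support $J$. Let $x\in V$, and define $D\geq0$ by $D^2=3n(\norm x^2-\norm{T_bx}^2)$. Then
\[
\abs x_J\leq D,\qquad\text{and}\qquad
\abs{\ip{x-T_bx}{y}}\leq D\,\abs y_J\quad\text{for all }y\in V.
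\]
\end{lemma}

\begin{proof}
Let $b=s_n\cdots s_1$ be reduced. Put $x_0=x$, $x_i=T_{s_i}x_{i-1}$ and $d_i=\norm{Q_{s_i}x_{i-1}}$. By \eqref{eq:Ts} we have $\frac34\sum d_i^2\leq\norm x^2-\norm{T_bx}^2$, so $\frac32\sum d_i\leq D$ by the Cauchy--Schwarz inequality. Moreover $x_{i-1}-x_i=\lambda_iQ_{s_i}x_{i-1}$ with $1\leq\lambda_i\leq\frac32$. Hence
\[
\norm{Q_{s_i}x}\leq d_i+\norm{x-x_{i-1}}\leq\tfrac32(d_1+\dots+d_i)\leq D
\]
for every $i$, which is the first inequality. The second follows from
$\ip{x-T_bx}{y}=\sum_i\lambda_i\ip{Q_{s_i}x_{i-1}}{Q_{s_i}y}$.
\end{proof}

\subsection{A universal rate of convergence}

The next estimate replaces property~(T).

\begin{proposition}\label{prop:rate}
Let $J$ be minimal non-spherical. For all $s\in J$ and $w\in W_J$,
\[
\norm{T_wQ_s}\leq\bigl(2\lfloor\ell(w)/L\rfloor+1\bigr)^{-1/(12L+2)} .
\]
Consequently, as $\ell(w)\to\infty$ in $W_J$, the operator $T_w$ converges strongly to the orthogonal projection of $V$ onto $\cK^{P_J}$.
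\end{proposition}

\begin{proof}
Put $n=\lfloor\ell(w)/L\rfloor$, and write $w=rb_n\cdots b_1$, where lengths add and each $b_k$ has length $L$, hence support $J$. Let $x_0=Q_sz$ with $\norm z\leq1$, and put $x_k=T_{b_k}x_{k-1}$ and $a_k=\norm{x_k}^2$. Since $\norm{T_wx_0}^2\leq a_n$, it suffices to bound $a_n$, and we may assume $a_n>0$. Set $\gamma=1/(3L)$, and define $D_k\geq0$ and $\beta_k$ by
\[
a_{k+1}=a_k-\gamma D_k^2,\qquad \beta_k=1+D_0+\dots+D_{k-1}.
\]
We have $\abs{\ip{x_0}{y}}\leq\abs y_J$ for all $y\in V$. The second inequality of Lemma~\ref{lem:block} then gives $\abs{\ip{x_k}{y}}\leq\beta_k\abs y_J$. Taking $y=x_k$ and using the first inequality, we obtain
\begin{equation}\label{eq:key}
a_k\leq\beta_kD_k\qquad(0\leq k<n).
\end{equation}

Put $\tau=D_k/\beta_k$. By \eqref{eq:key} we have $a_{k+1}\leq a_k(1-\gamma\tau)$. On the other hand,
$\beta_{k+1}^\gamma=\beta_k^\gamma(1+\tau)^\gamma\leq\beta_k^\gamma(1+\gamma\tau)$.
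Thus $a_k\beta_k^\gamma$ is non-increasing in $k$, and so is at most $1$. This means that $\beta_k^{-1}\geq a_k^{3L}$, and \eqref{eq:key} yields $D_k\geq a_k^{3L+1}$. With $p=6L+1$ we get $a_{k+1}\leq a_k(1-\gamma a_k^p)$, whence
\[
a_{k+1}^{-p}\geq a_k^{-p}(1+p\gamma a_k^p)\geq a_k^{-p}+2.
\]
Therefore $a_n\leq(2n+1)^{-1/p}$, which is the stated bound.

For the last assertion, note that the $T_w$ are contractions fixing $\cK^{P_J}$, and that the ranges of the $Q_s$ with $s\in J$ span a dense subspace of $V\ominus\cK^{P_J}$.
\end{proof}

\section{Decay of matrix coefficients}\label{sec:decay}

\subsection{Infinite reduced words}

We keep the notation of Section~\ref{sec:Hecke}. A \textbf{ray} is a sequence $(s_n)_{n\geq1}$ in $S$ such that every word $s_n\cdots s_1$ is reduced. The \textbf{trajectory} of $x\in V$ along the ray is the sequence $x_n=T_{s_n}\cdots T_{s_1}x$. Its norms are non-increasing.

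\begin{lemma}\label{lem:ray}
Let $x\in V$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\norm{T_wx}\geq\varepsilon$ for infinitely many $w\in W$, then there is a ray along which $\norm{x_n}\geq\varepsilon$ for all $n$.
\item Along any ray, every subsequence of $(x_n)$ has a further subsequence on which $\abs{x_n}_J\to0$ for some fixed minimal non-spherical $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The reduced words $s_n\cdots s_1$ with $\norm{T_{s_n}\cdots T_{s_1}x}\geq\varepsilon$ form an infinite set, which is closed under deletion of the leftmost letter. Apply K\"onig's lemma.

(ii) Each set $\{s_{n+1},\dots,s_{n+L}\}$ is non-spherical. Passing to a further subsequence, we may assume that all these sets contain the same minimal non-spherical $J$. Lemma~\ref{lem:block} gives $\abs{x_n}_J^2\leq3L(\norm{x_n}^2-\norm{x_{n+L}}^2)\to0$.
\end{proof}

\begin{proposition}\label{prop:strong}
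Assume that $\cK^{P_J}=0$ for every minimal non-spherical $J$, and that $\one\not\prec\sigma|_{P_K}$ for every enlargement $K$ of such a set. Then $T_w\to0$ strongly as $\ell(w)\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:move} and the second hypothesis, there is $\eta\in(0,1]$ such that $\abs x_K\geq\eta\norm x$ for all $x\in V$ and all enlargements $K$. By Lemma~\ref{lem:block}, the number $\theta=(1-\eta^2/(3L+3))^{1/2}<1$ satisfies
\begin{equation}\label{eq:theta}
\norm{T_b}\leq\theta\quad\text{if $\ell(b)\leq L+1$ and the support of $b$ contains an enlargement.}
\end{equation}

By Lemma~\ref{lem:ray}(i), it suffices to show that every trajectory $(x_n)$ along every ray $(s_n)$ tends to $0$ in norm. Choose a minimal non-spherical $J$ that is contained in $\{s_{k+1},\dots,s_{k+L}\}$ for infinitely many $k$. Let $J^\perp$ be the set of elements of $S\setminus J$ that commute with $J$. Call an index $n$ \emph{exceptional} if $s_n\notin J\cup J^\perp$. In that case $J\cup\{s_n\}$ is an enlargement of $J$.

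Suppose first that no index beyond some $m$ is exceptional. For $n>m$ we can write $s_n\cdots s_{m+1}=v'_nv_n$ with $v'_n\in W_{J^\perp}$ and $v_n\in W_J$, where lengths add and $\ell(v_n)\to\infty$. Then $\norm{x_n}\leq\norm{T_{v_n}x_m}\to0$ by Proposition~\ref{prop:rate}.

Suppose now that there are infinitely many exceptional indices. It is enough to find, for each $k$ with $J\subset\{s_{k+1},\dots,s_{k+L}\}$, an index $n>k$ with $\norm{x_n}\leq\theta\norm{x_k}$. If one of $k+1,\dots,k+L$ is exceptional, take $n=k+L$ and use \eqref{eq:theta}. Otherwise, let $n$ be the first exceptional index after $k+L$. Then $s_{n-1}\cdots s_{k+1}=vv'$, where $v$ has support $J$ and $v'\in W_{J^\perp}$. Write $v=v_1v_2$, with lengths adding and $\ell(v_1)=\min\{L,\ell(v)\}$. The support of $v_1$ is still $J$. Lengths add in
\[
s_n\cdots s_{k+1}=(s_nv_1)(v_2v'),
\]
and \eqref{eq:theta} applies to $b=s_nv_1$. Hence $\norm{x_n}\leq\theta\norm{x_k}$.
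\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $\pi$ be a unitary representation of $G$ on $\cH$. We realize $\sigma=\pi\otimes\ol\pi$ as the conjugation action on Hilbert--Schmidt operators. A closed subgroup has a non-zero fixed vector in $\sigma$ if and only if it has a non-zero finite-dimensional subrepresentation in $\pi$ \cite[Proposition~A.1.12]{BHV}. The following observation is from \cite[\S3.2]{CT}.

\begin{lemma}\label{lem:tensor}
Let $\xi_1,\xi_2\in\cH$ be unit vectors with open stabilizers. There are $B$-fixed vectors $\Pi_1,\Pi_2$ of $\sigma$ such that
$\abs{\ip{\pi(g)\xi_1}{\xi_2}}^2\leq\ip{T_w\Pi_1}{\Pi_2}$ for all $w\in W$ and $g\in BwB$.
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the orthogonal projection onto the finite-dimensional span of $\pi(B)\xi_i$. Then
$\abs{\ip{\pi(g)\xi_1}{\xi_2}}^2\leq\norm{\Pi_2\pi(g)\Pi_1}_{\mathrm{HS}}^2=\ip{\sigma(g)\Pi_1}{\Pi_2}$.
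\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If (ii) and (iii) fail, then $\sigma$ satisfies the hypotheses of Proposition~\ref{prop:strong}. By Lemma~\ref{lem:tensor}, the matrix coefficients of vectors with open stabilizers vanish at infinity. These vectors are dense in $\cH$, because $G$ is totally disconnected. Hence $\pi$ is mixing.
\end{proof}

\section{Open subgroups and the Howe--Moore property}\label{sec:open}

\begin{proposition}\label{prop:open}
Every non-compact open subgroup $O\leq G$ contains a conjugate of an open subgroup of finite index in $P_J$, for some minimal non-spherical $J$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the representation on $\ell^2(G/O)$, and let $x$ be the uniform probability vector on the finite set $BO/O$, say of cardinality $N$. For $g\in O$ we have $\ip{\sigma(g)x}{x}\geq\varepsilon:=N^{-2}$. As $O$ is not compact, $\norm{T_wx}\geq\varepsilon$ for infinitely many $w$. Lemma~\ref{lem:ray} provides a minimal non-spherical $J$ and probability vectors $x_n$ with $\norm{x_n}\geq\varepsilon$ and $\abs{x_n}_J\to0$. Since $\norm{x_n}^2\leq\max x_n$, there is a point $z_n\in G/O$ with $x_n(z_n)\geq\varepsilon^2$.

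Suppose that all $P_J$-orbits in $G/O$ are infinite. For each $k$, the set $\Sigma_J^kz_n$ then has at least $k+1$ points, and by \eqref{eq:move} we have $x_n\geq\varepsilon^2-2k\abs{x_n}_J$ on it. Summing over $k+1$ of these points and letting $n\to\infty$, we get $(k+1)\varepsilon^2\leq1$ for all $k$. This is absurd. So $P_J$ has a finite orbit in $G/O$, as required.
\end{proof}

\begin{lemma}\label{lem:finite}
If $J$ is minimal non-spherical, then the kernel of a finite-dimensional unitary representation of $P_J$ is open and of finite index.
\end{lemma}

\begin{proof}
The kernel $N$ is open, since Lie groups have no small subgroups. Suppose that $N$ is compact. Being normal, it then has orbits of one and the same finite size on the chambers of the $J$-residue of $c_0$. Since $[B:B\cap N]$ is finite, the $B$-orbits on that residue have bounded size. But their sizes are the numbers $q_w\geq2^{\ell(w)}$ with $w\in W_J$. So $N$ is not compact, and we apply Proposition~\ref{prop:open} to $P_J$ acting on its residue.
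\end{proof}

Below we use that a non-zero finite-dimensional unitary representation of a non-compact group is never mixing. Indeed, unitary matrices of a fixed size cannot tend to $0$.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Let $(W,S)$ be minimal non-spherical. A unitary representation is a direct sum of finite-dimensional representations and of a representation with no non-zero finite-dimensional subrepresentation. The former have open kernels of finite index, by Lemma~\ref{lem:finite}. The latter is mixing, by Theorem~\ref{thm:A}. This proves the first assertion and the `if' part of the second.

Conversely, let $G$ have the Howe--Moore property, and let $O$ be a non-compact open subgroup. The representation $\ell^2(G/O)$ is not mixing, so it has non-zero invariant vectors, and $O$ has finite index. The orthogonal complement of the constants is then finite-dimensional and mixing, hence zero. Thus $O=G$. This applies to open subgroups of finite index, and to $P_J$ for every non-spherical $J$.
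\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Such a group acts strongly transitively on its building. It is simple over every finite field; see \cite[Proposition~11]{CR} and \cite{Mar}. Corollary~\ref{cor:B} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
If $G$ does not have property~(T), some unitary representation has almost invariant vectors but no non-zero invariant vector. After averaging over $B$, we may take the almost invariant vectors to be $B$-fixed. By Proposition~\ref{prop:rate}, their diagonal coefficients vanish at infinity. So the constant function $1$ is a locally uniform limit of positive definite functions in $C_0(G)$, which is the Haagerup property.

In an isometric action on a Hilbert space, $B$ fixes a point $y$. By Schoenberg's theorem, $g\mapsto\exp(-\norm{gy-y}^2)$ is the diagonal coefficient of a $B$-fixed vector in a unitary representation. By Proposition~\ref{prop:rate}, it has a limit at infinity. The action is proper if this limit is zero, and bounded otherwise.
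\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Lemma~\ref{lem:finite} shows that (a) implies (b). If a non-zero vector has a non-compact open stabilizer, then by Proposition~\ref{prop:open} one of its translates has a finite $P_J$-orbit, with $J$ minimal non-spherical. So (b) implies (a). Theorem~\ref{thm:A}, applied to $P_J$, shows that (b) implies (c). Each of (c) and (d) implies (b), since each non-spherical $P_J$ contains a sequence $(g_n)$ as in (d).

Finally, assume (b), and let $(g_n)$ be as in (d). Replacing $g_n$ by $g_0^{-1}g_n$, we may assume that $g_n\in Bs_1\cdots s_nB$ for a ray $(s_n)$. In the notation of Lemma~\ref{lem:tensor},
\[
\abs{\ip{\pi(g_n)\xi_1}{\xi_2}}^2\leq\ip{\Pi_1}{T_{s_n}\cdots T_{s_1}\Pi_2}.
\]
By Lemma~\ref{lem:ray}(ii), the weak limit of any subsequence of the trajectory of $\Pi_2$ is fixed by some non-spherical $P_J$. By (b), it is zero. So the right-hand side tends to $0$, and (d) follows by density.
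\end{proof}

The last step is an easy case of the theorem of Amemiya and Ando \cite{AA} on weak convergence of products of contractions.

\section{Proof of Theorem~\ref{thm:F} and Corollary~\ref{cor:G}}\label{sec:example}

In this section we identify closed subspaces with their orthogonal projections. A sequence $(U_k)_{k\geq1}$ of contractions is \textbf{persistent at $x$} if $\inf_k\norm{U_k\cdots U_1x}>0$.

\subsection{Persistent products}

Two ideas here come from \cite{KM,KP}: a vector can be turned slowly with little loss of norm, and the powers of one operator can imitate a whole chain of projections.

Given a decreasing sequence $(M_i)_{i\geq1}$ of closed subspaces and numbers $0\leq\varepsilon_i\leq2^{-i}$, put
\begin{equation}\label{eq:R}
R_\varepsilon=1-\sum_i\varepsilon_i(1-M_i).
\end{equation}
This is a positive contraction. Its fixed space is the intersection of those $M_i$ for which $\varepsilon_i>0$. We say that $\varepsilon$ has \textbf{level $i$} if $\varepsilon_1,\dots,\varepsilon_i$ are positive and all other entries vanish.

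\begin{lemma}\label{lem:substitute}
Let $\Theta_\varepsilon$ be a contraction depending norm-continuously on $R_\varepsilon$. Let $A_1,A_2,\dots$ be projections such that $\Theta_\varepsilon^n\to A_i$ strongly whenever $\varepsilon$ has level $i$. Let $(U_k)$ be persistent at $x$. Suppose that some of its terms are marked as being one of the $A_i$, each $i$ being used finitely often. Then there is $\varepsilon$, with all entries positive, such that the sequence remains persistent at $x$ when each marked term is replaced by a suitable positive power of $\Theta_\varepsilon$.
\end{lemma}

\begin{proof}
Put $y_k=U_k\cdots U_1x$ and $\mu=\inf\norm{y_k}$. We choose the $\varepsilon_i>0$ successively. Once $\varepsilon_1,\dots,\varepsilon_i$ are chosen, let $\varepsilon'$ be the corresponding sequence of level $i$. Pick $n_i\geq1$ with
\[
\norm{\Theta_{\varepsilon'}^{n_i}y_{k-1}-y_k}<2^{-k-1}\mu
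\]
for the finitely many $k$ at which $U_k$ is marked as $A_i$. By continuity, there is $r_i>0$ such that these inequalities hold with $\varepsilon$ in place of $\varepsilon'$ as long as $\varepsilon_j\leq2^{-j}r_i$ for all $j>i$. We impose this on the later choices. All operators involved are contractions, so the errors add. The new partial products therefore send $x$ to within $\mu/2$ of the $y_k$.
\end{proof}

\begin{lemma}\label{lem:chains}
There are a separable Hilbert space $\cL$, decreasing sequences $(E_i)$ and $(F_j)$ of closed subspaces, and a positive contraction $\Lambda$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\bigcap_jF_j=0$, each $F_j$ contains some $E_i$, and $\Lambda$ commutes with each $F_j$.
\item For some integers $i_k\to\infty$, the sequence $E_{i_1},\Lambda,E_{i_2},\Lambda,\dots$ is persistent at some $h\in\cL$.
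\end{enumerate}
\end{lemma}

\begin{proof}
Take an orthonormal family $e_1,e_2,\dots,z_1,z_2,\dots$. Cut the positive integers into consecutive blocks $\Delta_1,\Delta_2,\dots$ with $\abs{\Delta_n}=2^n$. If $k$ is the $j$-th element of $\Delta_n$, let $h_k$ be the unit vector in the direction of
\[
\cos(2^{-n-1}j\pi)\,e_n+\sin(2^{-n-1}j\pi)\,e_{n+1}+2^{-k}z_k .
\]
The numbers $\lambda_k=\ip{h_{k-1}}{h_k}$ are positive, and $1-\lambda_k=O(4^{-n}+4^{-k})$ for $k\in\Delta_n$. Hence $\mu=\prod_{k\geq2}\lambda_k>0$.

Let $\cL$ be the closed span of the $h_k$. The functionals $\varphi_k(x)=\ip x{z_k}/\ip{h_k}{z_k}$ are continuous, and $\varphi_k(h_l)=\delta_{kl}$. We have $h_k\perp h_l$ unless $k$ and $l$ lie in equal or adjacent blocks. By linearity and continuity,
\begin{equation}\label{eq:coord}
\ip x{h_k}=\sum_l\varphi_l(x)\ip{h_l}{h_k}\qquad(x\in\cL),
\end{equation}
the sum being finite. In particular, the $\varphi_l$ separate the points of $\cL$.

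We list the positive integers in two ways:
\begin{align*}
&\Delta_2,\Delta_1,\Delta_4,\Delta_3,\Delta_6,\Delta_5,\dots&&\text{with each block in increasing order,}\\
&\Delta_1,\Delta_3,\Delta_2,\Delta_5,\Delta_4,\dots&&\text{with each block in decreasing order.}
\end{align*}
Let $a(k)$ and $b(k)$ be the positions of $k$ in the two lists. Two integers in equal or adjacent blocks appear in opposite orders in the two lists. Any other two appear in their natural order in both. So if $l\neq k$, $a(l)\geq a(k)$ and $b(l)\geq b(k)$, then $l$ lies at least two blocks after $k$. Define subspaces of $\cL$ by
\[
E_i=\bigcap_{a(l)<i}\ker\varphi_l,\qquad F_j=\bigcap_{b(l)<j}\ker\varphi_l .
\]
Both sequences decrease to $0$, and each term of either one contains some term of the other.

Let $k\geq2$. The space $E_{a(k)}\cap F_{b(k)}$ contains $h_k$. For any $x$ in that space, \eqref{eq:coord} gives $\ip x{h_k}=\varphi_k(x)$ and $\ip x{h_{k-1}}=\lambda_k\varphi_k(x)$. Thus the projection of $h_{k-1}$ onto that space is $\lambda_kh_k$. By von Neumann's theorem on alternating projections, there is $r_k\geq1$ with
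\[
\norm{(E_{a(k)}F_{b(k)})^{r_k}h_{k-1}-\lambda_kh_k}<2^{-k}\mu .
\]
Concatenating these products for $k=2,3,\dots$, we obtain a sequence of projections that is persistent at $h=h_1$. Each index of an $E$ or of an $F$ is used in it only finitely often.

Apply Lemma~\ref{lem:substitute} with $M_j=A_j=F_j$ and $\Theta_\varepsilon=R_\varepsilon$, and let $\Lambda$ be the resulting operator $R_\varepsilon$. Then (i) holds. We now have a persistent sequence whose terms are $\Lambda$'s and $E_i$'s. Fix $j$. From some point on, all the $E_i$ in the sequence are contained in $F_j$, and $\Lambda$ preserves $F_j$. So the successive images of $h$ eventually lie in $F_j$. It follows that they eventually lie in any given $E_i$. Before each $\Lambda$ that is not preceded by a projection, we may therefore insert an $E_i$ that fixes the current vector, and do so with $i\to\infty$. This gives (ii).
\end{proof}

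\subsection{An auxiliary representation}\label{sec:auxiliary}

Until the end of \S\ref{sec:damping}, we assume that $S=\{s,t,u\}$, that $m_{s,t}=\infty$, and that $u$ fails to commute with at least one of $s$ and $t$. Put $J=\{s,t\}$. With the data of Lemma~\ref{lem:chains}, let $\rho$ be the representation of $G$ on
\[
\cH=\cL\oplus\bigl(\ell^2(G/P_J)\otimes\cL\bigr),
\]
where $G$ acts trivially on $\cL$. The operators $T_s,T_t,T_u$ now refer to $\rho$, and $V=\cH^B$. Let $\zeta\in\ell^2(G/P_J)$ be the indicator function of the trivial coset. The formula
\[
\iota y=\Lambda^{1/2}y\oplus\bigl(\zeta\otimes(1-\Lambda)^{1/2}y\bigr)
\]
defines an isometry $\iota\colon\cL\to\cH^{P_J}$. Since $BuB\cap P_J=\varnothing$, we have $\iota^*T_u\iota=\Lambda$. Put $A_i=\iota E_i\iota^*$. Then the sequence $A_{i_1},T_u,A_{i_2},T_u,\dots$ is persistent at $x=\iota h$.

Let $M_i$ be the closed span of $\rho(P_u)\iota(E_i)$.

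\begin{lemma}\label{lem:M}
We have $\bigcap_iM_i=0$ and $M_i\cap\cH^{P_J}=\iota(E_i)$.
\end{lemma}

\begin{proof}
If $E_i\subset F_j$, then $M_i\subset F_j\oplus(\ell^2(G/P_J)\otimes F_j)$. This proves the first assertion.

We claim that $gP_J$ has an infinite $P_J$-orbit for every $g\in BuB$. For $w\in W_J$, this orbit contains a coset $g'P_J$ with $g'\in BwuB$, and the coset $g'P_J$ determines $wuW_J$. By \cite[Lemma~2.25]{AB}, the group $W_J\cap uW_Ju$ is generated by the elements of $J$ that commute with $u$. It thus has order at most $2$, so there are infinitely many cosets $wuW_J$. This proves the claim.

Let $\xi\in M_i$ be $P_J$-fixed. Its second component is supported on $P_uP_J/P_J$, so by the claim $\xi$ lies in $\cH_0=\cL\oplus(\zeta\otimes\cL)$. The projection $p$ onto $\cH^{P_u}$ is bounded below on $\cH_0$, because the average of $\zeta$ over $P_u$ is non-zero. Hence $p\iota(E_i)$ is closed. Since $p\rho(g)=p$ for $g\in P_u$, it follows that $p(M_i)=p\iota(E_i)$. As $p$ is injective on $\cH_0$, we conclude that $\xi\in\iota(E_i)$. The reverse inclusion is clear.
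\end{proof}

Define $R_\varepsilon$ on $\cH$ by \eqref{eq:R}. It commutes with $\rho(P_u)$, so it preserves $V$. On $V$, put
\[
\Theta_\varepsilon=(R_\varepsilon T_tR_\varepsilon)(R_\varepsilon T_sR_\varepsilon).
\]
Each $U\in\{R_\varepsilon,T_s,T_t,T_u\}$ satisfies $\norm{y-Uy}^2\leq3(\norm y^2-\norm{Uy}^2)$, by positivity or by \eqref{eq:Ts}. So any product $Z$ of $m$ such operators satisfies
\begin{equation}\label{eq:Halperin}
\norm{y-Zy}^2\leq3m(\norm y^2-\norm{Zy}^2),
\end{equation}
and a vector fixed by $Z$ is fixed by each factor. We now follow Halperin's argument \cite{Hal}. By \eqref{eq:Halperin}, $Z^n(1-Z)\to0$ strongly. The range of $1-Z$ is dense in the orthogonal complement of the fixed space of $Z$. Hence $Z^n$ converges strongly to the projection onto that fixed space. If $\varepsilon$ has level $i$, Lemma~\ref{lem:M} thus shows that $\Theta_\varepsilon^n\to A_i$.

Lemma~\ref{lem:substitute} now provides $R=R_\varepsilon$ and $\Theta=\Theta_\varepsilon$, with all $\varepsilon_i>0$, and integers $n_k\geq1$, such that
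\begin{equation}\label{eq:Psi}
\Psi_k=\Theta^{n_k}T_u\Theta^{n_{k-1}}T_u\cdots T_u\Theta^{n_1}
\qquad\text{satisfies}\qquad
\nu:=\lim_k\norm{\Psi_kx}>0 .
\end{equation}
Since $\bigcap M_i=0$, the positive contraction $R$ has no non-zero fixed vector. Therefore
\begin{equation}\label{eq:strict}
\norm{R\xi}<\norm\xi\qquad\text{for all non-zero }\xi\in\cH.
\end{equation}

\subsection{Deformation along a tree}\label{sec:damping}

For $r\in\{s,t\}$, put $S_r=\{r,u\}$ if $m_{r,u}<\infty$, and $S_r=\{r\}$ otherwise. The Davis realization of $X$ is simply connected \cite[Theorem~18.3.1]{Dav}, and a chamber is a strict fundamental domain for $G$. So $G$ is the direct limit of its spherical parabolic subgroups \cite[Corollary~II.12.21]{BH}. In the present case, this says that
\[
G=P_{S_s}*_{C_s}P_u*_{C_t}P_{S_t},\qquad C_r=P_{S_r}\cap P_u .
\]
Let $\cT$ be the Bass--Serre tree, and let $v_0$ be the vertex corresponding to $P_u$. Vertex stabilizers are compact and open. Each edge $e$ has exactly one endpoint of the form $gv_0$, and we put $R_e=\rho(g)R\rho(g)^{-1}$. This is well defined because $R$ commutes with $\rho(P_u)$. For vertices $v,v'$, put
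\[
\kappa(v,v')=R_{e_1}\cdots R_{e_n},
\]
where $e_1,\dots,e_n$ are the successive edges of the geodesic from $v$ to $v'$. Thus $\kappa(v,v)=1$ and $\kappa(gv,gv')=\rho(g)\kappa(v,v')\rho(g)^{-1}$.

Kernels of this kind are positive definite; compare \cite{Boz}. Explicitly, root $\cT$ at $v_0$, and let $\omega_v\colon\cH\to\bigoplus_v\cH$ be the coordinate inclusions. Put $\alpha_{v_0}=\omega_{v_0}$, and
\[
\alpha_{v'}=\alpha_vR_e+\omega_{v'}(1-R_e^2)^{1/2}
\]
if $v'$ is a child of $v$ and $e$ is the edge between them. Each $\alpha_v$ is an isometry, and $\alpha_{v''}^*\alpha_{v'}=\alpha_{v''}^*\alpha_vR_e$ unless $v''$ is $v'$ or one of its descendants. Induction on the distance gives $\alpha_v^*\alpha_{v'}=\kappa(v,v')$ for all $v,v'$. Consequently,
\[
\pi(g)\alpha_v\xi=\alpha_{gv}\rho(g)\xi
\]
defines a unitary representation $\pi$ of $G$ on the closed span of the spaces $\alpha_v\cH$. It is continuous because vertex stabilizers are open.

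\begin{lemma}\label{lem:notmixing}
The representation $\pi$ is not mixing.
\end{lemma}

\begin{proof}
Let $g=g_1\cdots g_n$ with $g_i\in P_u(Br_iB)P_u$, where the letters $r_i$ alternate between $s$ and $t$. Consecutive vertices in the list $v_0,g_1v_0,g_1g_2v_0,\dots,gv_0$ are at distance $2$, and the midpoints lie alternately in two different $G$-orbits. So these vertices lie in this order on a geodesic of length $2n$. Since $\kappa(v_0,g_iv_0)\rho(g_i)=R\rho(g_i)R$, we obtain
\begin{equation}\label{eq:Phi}
\alpha_{v_0}^*\pi(g)\alpha_{v_0}=\kappa(v_0,gv_0)\rho(g)=(R\rho(g_1)R)\cdots(R\rho(g_n)R).
\end{equation}

Put $Z=RT_sRT_u$. In the product $\Psi_k^*Z\Psi_k$, the factors $RT_sR$ and $RT_tR$ alternate, and there are more than $4k$ of them. Each factor $T_u$ commutes with $R$ and can be absorbed into a neighbour. Writing each $T_r$ as an average over $BrB$ and using \eqref{eq:Phi}, we see that $\ip{Z\Psi_kx}{\Psi_kx}$ is an average of the numbers
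\[
\ip{\pi(g)\alpha_{v_0}x}{\alpha_{v_0}x}
\]
over elements $g$ that move $v_0$ by more than $8k$. If $\pi$ were mixing, this average would tend to $0$.

However, $\norm{\Psi_{k+1}x}\leq\norm{Z\Psi_kx}\leq\norm{\Psi_kx}$. By \eqref{eq:Halperin} and \eqref{eq:Psi}, we get $\norm{Z\Psi_kx-\Psi_kx}\to0$. Hence $\ip{Z\Psi_kx}{\Psi_kx}\to\nu^2>0$.
\end{proof}

\begin{lemma}\label{lem:nofixed}
No non-zero vector of $\pi$ has a non-compact open stabilizer.
\end{lemma}

\begin{proof}
Every minimal non-spherical subset $J'\subset S$ has two elements. So $P_{J'}$ is generated by two compact subgroups, and it fixes no vertex of $\cT$. It therefore contains a hyperbolic automorphism of $\cT$ \cite[\S I.6.5]{Ser}. By Proposition~\ref{prop:open}, so does every non-compact open subgroup of $G$. It remains to show that a hyperbolic element $g$ fixes no non-zero vector.

Let $v$ be a vertex on the axis of $g$, and put $Y=\kappa(v,gv)\rho(g)$. Then $Y^n=\kappa(v,g^nv)\rho(g^n)$ for $n\geq0$. By \eqref{eq:strict}, the contraction $Y$ has no non-zero fixed vector. By the mean ergodic theorem, the Ces\`aro averages of $Y^n$ tend strongly to $0$.

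Given vertices $v'$ and $v''$, there is $m$ such that, for all large $n$, the geodesic from $v'$ to $g^nv''$ passes through $g^mv$ and then through $g^{n-m}v$. For such $n$,
\[
\alpha_{v'}^*\pi(g^n)\alpha_{v''}
=\kappa(v',g^mv)\rho(g^m)\;Y^{n-2m}\;\rho(g^m)\kappa(g^{-m}v,v'').
\]
So the Ces\`aro averages of $\pi(g^n)$ tend weakly to $0$, and $\pi(g)$ has no non-zero fixed vector.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Choose an enlargement $K=\{s,t,u\}$ of $\{s,t\}$. Lemmas~\ref{lem:notmixing} and~\ref{lem:nofixed} provide a representation $\pi$ of the open subgroup $P_K$. Let $\pi'$ be the induced representation of $G$. Its restriction to $P_K$ contains $\pi$, so it is not mixing.

Suppose that a non-compact open subgroup $O$ fixes a non-zero vector $\xi$ of $\pi'$. After translating, we may assume that the component $\xi_0$ of $\xi$ at the trivial coset of $G/P_K$ is non-zero. The norms of the components are square-summable and constant along $O$-orbits. Hence $O\cap P_K$ has finite index in $O$. This subgroup is open and non-compact, and it fixes $\xi_0$, contrary to Lemma~\ref{lem:nofixed}.
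\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:G}]
For crystallographic $W$ and panels with at least $11$ chambers, the hypothesis holds by \cite[Corollary~4.3]{CT}, applied to the quotient of $P_J$ by the compact kernel of its action on its residue.

Theorem~\ref{thm:F} shows that (1) implies (2). Assume (2), and suppose that $\pi|_{P_K}$ is amenable for an enlargement $K$ of a minimal non-spherical set $J$. Then $J$ is not an irreducible component, so $\abs J\geq3$ and $P_J$ has property~(T). Hence $\pi\otimes\ol\pi$ has a non-zero $P_J$-fixed vector. Thus (iii) implies (ii) in Theorem~\ref{thm:A}, which proves (1).
\end{proof}

\section{Further directions and open problems}\label{sec:outlook}

Our results decide, in all but one situation, whether the conditions of Theorem~\ref{thm:E} imply mixing. The remaining situation is that in which condition (2) of Corollary~\ref{cor:G} holds, but some $P_J$ of compact hyperbolic type fails property~(T) and $J$ is not an irreducible component of $S$. Theorem~\ref{thm:A} then confines any failure of mixing to representations that are amenable on the parabolic subgroup of an enlargement. We do not know whether a failure occurs. The tree used in Section~\ref{sec:example} is no longer available. Since unitary Hecke modules induce to unitary representations of $G$ \cite[Theorem~A]{CLT}, one may look for examples among modules over the Hecke algebra.

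We have made no attempt to optimize the exponent in Proposition~\ref{prop:rate}, and it would be interesting to know its best value.

Finally, the application to invariant random subgroups in \cite[Corollary~E]{CT} relies on a theorem of Creutz and Peterson that assumes both the Howe--Moore property and property~(T). Corollary~\ref{cor:C} supplies the first hypothesis over every finite field. Whether the conclusion survives without the second is a question that our methods do not address.

\begin{thebibliography}{99}

\bibitem{AB} P.~Abramenko and K.~S. Brown, \emph{Buildings: Theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{AA} I.~Amemiya and T.~Ando, Convergence of random products of contractions in Hilbert space, \emph{Acta Sci. Math. (Szeged)} 26 (1965), 239--244.

\bibitem{Bek} B.~Bekka, Amenable unitary representations of locally compact groups, \emph{Invent. Math.} 100 (1990), 383--401.

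\bibitem{BHV} B.~Bekka, P.~de~la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BK} P.~A. Borodin and E.~Kopeck\'a, Alternating projections, remotest projections, and greedy approximation, \emph{J. Approx. Theory} 260 (2020); arXiv:1911.06176.

\bibitem{Boz} M.~Bo\.zejko, Positive-definite kernels, length functions on groups and a noncommutative von Neumann inequality, \emph{Studia Math.} 95 (1989), 107--118.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BM} M.~Burger and S.~Mozes, Lattices in product of trees, \emph{Publ. Math. IH\'ES} 92 (2000), 151--194.

\bibitem{CLT} P.-E. Caprace, A.~Lou\'e and A.~Thom, Metric structure in Hecke-induced modules for groups acting on buildings, arXiv:2611.30901 (2026).

\bibitem{CM} P.-E. Caprace and T.~Marquis, Open subgroups of locally compact Kac--Moody groups, \emph{Math. Z.} 274 (2013), 291--313.

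\bibitem{CR} P.-E. Caprace and B.~R\'emy, Simplicity and superrigidity of twin building lattices, \emph{Invent. Math.} 176 (2009), 169--221.

\bibitem{CT} P.-E. Caprace and A.~Thom, On the Howe--Moore property for automorphism groups of buildings, arXiv:2606.27993 (2026).

\bibitem{Cio} C.~Ciobotaru, A unified proof of the Howe--Moore property, \emph{J. Lie Theory} 25 (2015), 65--89.

\bibitem{Dav} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DS} T.~De~Medts and A.~C. Silva, Open subgroups of the automorphism group of a right-angled building, \emph{Geom. Dedicata} 203 (2019); arXiv:1711.01057.

\bibitem{DT} R.~A. DeVore and V.~N. Temlyakov, Some remarks on greedy algorithms, \emph{Adv. Comput. Math.} 5 (1996), 173--187.

\bibitem{Hal} I.~Halperin, The product of projection operators, \emph{Acta Sci. Math. (Szeged)} 23 (1962), 96--99.

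\bibitem{HM} R.~E. Howe and C.~C. Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979), 72--96.

\bibitem{KM} E.~Kopeck\'a and V.~M\"uller, A product of three projections, \emph{Studia Math.} 223 (2014), 175--186.

\bibitem{KP} E.~Kopeck\'a and A.~Paszkiewicz, Strange products of projections, \emph{Israel J. Math.} 219 (2017), 271--286.

\bibitem{LM} A.~Lubotzky and S.~Mozes, Asymptotic properties of unitary representations of tree automorphisms, in \emph{Harmonic analysis and discrete potential theory}, Plenum, 1992, 289--298.

\bibitem{Mar} T.~Marquis, Abstract simplicity of locally compact Kac--Moody groups, \emph{Compos. Math.} 150 (2014), 713--728.

\bibitem{Sak} M.~Sakai, Strong convergence of infinite products of orthogonal projections in Hilbert space, \emph{Appl. Anal.} 59 (1995), 109--120.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

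\end{thebibliography}

\end{document}
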